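\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{A short proof for ordered Hamilton cycles\\ in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Frieze and Pegden that $G_{n,p}$, at the threshold for Hamiltonicity, has a Hamilton cycle visiting many specified vertices in a specified order. The proof allows $(1-\e)n\log\log n/\log n$ such vertices. This confirms their conjecture, with the best possible constant.
\end{abstract}

\section{Introduction}
\subsection{Visiting a set of vertices in a given order}
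This note is about Hamilton cycles of $G_{n,p}$ that meet some of the vertices in an order fixed in advance. Call a Hamilton cycle on $[n]$ {\em $s$-ordered} if it can be traversed so that $1,2,\ldots,s$ are met in this order, with any number of other vertices in between. Let
\begin{equation}\label{p}
p=\frac{\log n+\log\log n+\om}{n},\qquad \om\to\infty .
\end{equation}
Frieze and Pegden \cite[Theorem 5]{FP} showed that w.h.p.\ $G_{n,p}$ has an $s$-ordered Hamilton cycle if $s=o(n\log\log\log n/\log n)$. They conjectured that $s$ can be as large as $c_1n\log\log n/\log n$ for some constant $c_1>0$. This theorem takes the main technical work of \cite{FP}; the results there on colors and inversions have short proofs, which we do not revisit. We give a simpler argument that yields both the theorem and the conjecture.

\begin{theorem}\label{main}
Fix $0<\e<1$. If $p$ is as in \eqref{p} and $s\le(1-\e)n\log\log n/\log n$, then w.h.p.\ $G_{n,p}$ has an $s$-ordered Hamilton cycle.
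\end{theorem}

The condition $\om\to\infty$ is needed for Hamiltonicity alone \cite{KS}. A first moment count shows that the bound on $s$ is also sharp.

\begin{theorem}\label{upper}
Fix $\e>0$. If $p=O(\log n/n)$ and $s\ge(1+\e)n\log\log n/\log n$, then w.h.p.\ $G_{n,p}$ has no $s$-ordered Hamilton cycle.
\end{theorem}

\begin{Remark}
As in \cite{FP}, we build a path through $1,2,\ldots,s$ and then complete it to a cycle. The difficulty is that the path uses up neighbors that other vertices need. In \cite{FP} this is met by tracking a growing set of low degree vertices, restoring the minimum degree and the diameter after each piece of the path, and then rotating around a protected edge.

Here, all but a few vertices keep logarithmically many random neighbors unexposed, inside a set that the path hardly touches. So no degrees have to be tracked. One inequality, \eqref{draw} below, both joins up the path and shows that the rest of the graph is an expander. The few exceptional vertices go into the path, and so ordinary rotations suffice. We quote only the Chernoff bounds and P\'osa's lemma.
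\end{Remark}

\subsubsection{Prior work}
The closest work is \cite{FP}. We know of no other proof of its theorem and no earlier proof of the conjecture. Robinson and Wormald \cite{RW} studied Hamilton cycles through prescribed edges of random regular graphs. Disjoint paths joining an optimal number of pairs, up to a constant factor, were found by Broder, Frieze, Suen and Upfal \cite{BFSU} in random graphs and by Dragani\'c, Krivelevich and Nenadov \cite{DKN} in expanders. These paths are not required to extend to a Hamilton cycle.

Several of our devices are borrowed. Generating $G_{n,p}$ from a random digraph, so that each vertex has its own independent list of neighbors, goes back to Angluin and Valiant \cite{AV}. Frieze and Loh \cite{FL} combine this with covering the low degree vertices by short paths. Lemma \ref{reach} is a relative of a connecting lemma of Montgomery \cite[Lemma 3.1]{M}, and its proof by repeated splitting is a known argument, see for example \cite{FNNPS}. The use of rotations and boosters in Step 4 is standard, see Krivelevich \cite{K}.

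\section{Proof of Theorem \ref{main}}
By monotonicity we may take $\om\le\log\log n$ and $s=\lfloor(1-\e)n\log\log n/\log n\rfloor$. We write $S=[s]$ and assume throughout that $n$ is large.

Put $p_1=\om/(2n)$ and $p_0=p-p_1$, and define $q\sim\log n/(2n)$ by $(1-q)^2=1-p_0$. Let $D$ be the digraph on $[n]$ in which each arc appears independently with probability $q$. Ignoring directions gives a copy $G_0$ of $G_{n,p_0}$. Let $G_1$ be an independent copy of $G_{n,p_1}$. The edge probability of $G_0\cup G_1$ is at most $p$, so it is enough to find the cycle in this graph.

Fix any set $R$ of $\lceil\e n/2\rceil$ vertices, let $d_R(v)$ be the number of out-neighbors of $v$ in $R$, and put
\[
k=\left\lceil\frac{\e\log n}{25}\right\rceil,\qquad T=\set{v\in[n]:d_R(v)<3k}.
\]
There are four steps, and only the last one uses $G_1$.
\begin{enumerate}[Step 1]
\item Cover $S\cup T$ by disjoint paths $P_1,\ldots,P_r$ of at most three vertices each, with ends outside $T$, so that $i$ lies on $P_i$ for $i\le s$.
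\item Join $P_1,\ldots,P_r$, in this order, into a path $P^*$ that uses only $o(n)$ vertices of $R$.
\item Show that the vertices off $P^*$ induce a connected expander.
\item Find a path through all of these vertices and attach it to the two ends of $P^*$.
\end{enumerate}

\subsection{Analysis of Step 1}
\begin{lemma}\label{cover}
W.h.p.,
\begin{enumerate}[(a)]
\item $|T|\le n/\log^4n$, and every vertex has fewer than $k$ out-neighbors in $T$;
\item $T$ is covered by disjoint three-vertex paths of $G_0$, each of which has its middle vertex in $T$, its ends outside $T$, and at most one vertex in $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The mean of $d_R(v)$ is $(\e/4+o(1))\log n\ge6k$, so $\Pr(d_R(v)\le3k)=n^{-\Omega(1)}$ by the Chernoff bounds. Hence w.h.p.\ at most $n/\log^4n$ vertices have $d_R(v)\le 3k$. Also, w.h.p.\ $G_0$ has maximum degree at most $10\log n$.

For a vertex $v$, let $X_v$ consist of the vertices of $D-v$ with fewer than $3k$ out-neighbors in $R\setminus\set v$, together with their neighbors in $G_0-v$. Then $T\setminus\set v\subseteq X_v$, and by the previous paragraph w.h.p.\ $|X_v|\le n/\log^2n$ for all $v$. Call a $G_0$-neighbor of $v$ {\em private} if it is not in $X_v$. A private neighbor of $v$ lies outside $T$ and has no neighbor in $T\setminus\set v$.

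The set $X_v$ depends only on $D-v$. Condition on any $D-v$ for which $|X_v|\le n/\log^2n$; this leaves the distribution of the arcs at $v$ unchanged. The probability that $v$ has at least $k$ out-neighbors in $X_v$ is at most $(q|X_v|)^k\le(\log n)^{-k}=o(1/n)$, and summing over $v$ gives (a). Next, we have $p_0|X_v|=o(1)$, $e^{-np_0}=o(1/(n\log n))$ and $e^{sp_0}=(\log n)^{1-\e+o(1)}$. Therefore
\begin{align*}
\Pr(v\text{ has at most one private neighbor})&=O(e^{-np_0}\log n)=o(1/n),\\
\Pr(v\text{ has no private neighbor outside }S)&=O(e^{-(n-s)p_0})=o(1/n),\\
\Pr(v\text{ has at most one private neighbor outside }S)&=O(e^{-(n-s)p_0}\log n)=o(1/s).
\end{align*}
Sum the first two bounds over $v\notin S$ and the third over $v\in S$. We find that w.h.p.\ every $v$ has two private neighbors $x,y$ such that the path $(x,v,y)$ has at most one vertex in $S$. For distinct $v\in T$ these paths are disjoint, because the neighbors are private.
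\end{proof}

Take the paths in (b), and add each vertex of $S$ that they miss as a one-vertex path. Number all these paths $P_1,\ldots,P_r$ so that $i$ lies on $P_i$ for $i\le s$. Then $s\le r\le s+|T|\sim s$. Let $x_i,y_i\notin T$ be the ends of $P_i$, with $x_i=y_i$ for a one-vertex path.

\subsection{Analysis of Step 2}
We first specify what has been exposed. Reveal all the numbers $d_R(v)$, which determine $T$ and $W=R\setminus T$. Then reveal all arcs of $D$ except for those from $[n]\setminus T$ to $W$. Every arc incident with $T$ is now known, so we can check the conclusions of Lemma \ref{cover} and choose the $P_i$ from this information alone. Condition on it, and assume that those conclusions hold.

The probability of a digraph depends only on its number of arcs. So for each $v\notin T$, independently, the out-neighbors of $v$ in $W$ form a uniformly random subset of $W\setminus\set v$ of known size. This size is at least $2k$, by Lemma \ref{cover}(a). List each such subset in random order. We say that $v$ {\em draws} when we reveal the next $k$ vertices on its list. Each $v\notin T$ may draw twice, and each vertex revealed is uniform over at least $|W|-2k\sim\e n/2$ possibilities. Let $c=(\e/9)e^{-100/\e}$. Given all earlier draws, every set $Z\subseteq R$ with $|Z|\le4cn$ satisfies
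\begin{equation}\label{draw}
\Pr(\text{all $k$ vertices of the draw lie in }Z)\le\left(\frac{4cn}{|W|-2k}\right)^k\le\left(\frac{9c}{\e}\right)^k\le n^{-4}.
\end{equation}

We need one more property of $D$. Let
\[
m=\left\lceil\frac{n(\log\log n)^2}{\log n}\right\rceil,\qquad
d=\left\lfloor\frac{\log n}{(\log\log n)^3}\right\rfloor,\qquad
\ell=\left\lceil\frac{\log n}{\log d}\right\rceil\sim\frac{\log n}{\log\log n},
\]
and note that $dm=o(n)$. Before any conditioning, w.h.p.
\begin{equation}\label{join}
\text{$D$ has an arc from $A$ to $B$ whenever $A,B$ are disjoint and $|A|,|B|\ge m$.}
\end{equation}
Indeed, $qm\sim\frac12(\log\log n)^2$, so the probability of failure is at most
\[
\binom nm^2(1-q)^{m^2}\le\left((e\log n)^2e^{-qm}\right)^m=o(1).
\]
In this step we use \eqref{join} only for $B$ disjoint from $R$. That case involves only arcs already revealed, so we may assume it without affecting \eqref{draw}.

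Let $F\subseteq[n]\setminus R$. For $A\subseteq R$ and $j\ge1$, let $F_j(A)$ be the set of vertices of $F$ that can be reached from $A$ by a directed path of length at most $j$ whose vertices, apart from the first, lie in $F$. Put $F_0(A)=A$. Call $a\in R$ {\em good for $F$} if $|F_\ell(\set a)|\ge m$. These notions too involve only revealed arcs.

\begin{lemma}\label{reach}
If $|F|\ge\e n/3$, then every set $A_0$ of $m$ vertices of $R$ contains a vertex that is good for $F$.
\end{lemma}
\begin{proof}
We find sets $A_0\supseteq A_1\supseteq\cdots\supseteq A_\ell$ with $|A_j|\le d^{\ell-j}$ and $|F_j(A_j)|\ge m$. Then $A_\ell$ consists of one good vertex. Both conditions hold for $j=0$. Suppose that they hold for some $j<\ell$. No arc goes from $F_j(A_j)$ to the disjoint set $F\setminus F_{j+1}(A_j)$, so \eqref{join} gives $|F_{j+1}(A_j)|>|F|-m\ge dm$. Split $A_j$ into at most $d$ parts of size at most $d^{\ell-j-1}$. One of the parts, $A_{j+1}$, must have $|F_{j+1}(A_{j+1})|\ge m$.
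\end{proof}

For $i=1,\ldots,r-1$ in turn we construct a path $Q_i$ from $y_i$ to $x_{i+1}$. Its interior will consist of two vertices of $R$ and at most $\ell$ others. Call a vertex {\em used} if it lies on one of $P_1,\ldots,P_r$ or on a path $Q_j$ already built. At all times,
\begin{equation}\label{used}
\text{at most $r(\ell+5)=(1-\e+o(1))n$ vertices are used, at most $5r=o(n)$ of them in $R$.}
\end{equation}
To build $Q_i$, let $F$ be the set of unused vertices outside $R$. By \eqref{used}, $|F|\ge\e n/3$.
\begin{itemize}
\item Let $y_i$ draw, and take from its draw an unused vertex $a$ that is good for $F$.
\item Let $x_{i+1}$ draw, and take from its draw an unused vertex $b\ne a$ that has an out-neighbor $w\in F_\ell(\set a)$.
\end{itemize}
Each time, at most $m+5r=o(n)$ vertices of $R$ are unsuitable, by Lemma \ref{reach} in the first case and by \eqref{join} in the second. So by \eqref{draw} each choice fails with probability at most $n^{-4}$. We set $Q_i=(y_i,a,\ldots,w,b,x_{i+1})$, going from $a$ to $w$ through at most $\ell$ vertices of $F$.

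No vertex draws more than twice, and w.h.p.\ all $2(r-1)$ choices succeed. The path $P^*=P_1Q_1P_2\cdots Q_{r-1}P_r$ runs from $x_1$ to $y_r$, contains $T$, and meets $1,2,\ldots,s$ in order.

\subsection{Analysis of Step 3}
Let $U=[n]\setminus V(P^*)$ and $H=G_0[U]$. By \eqref{used}, $U$ is not empty. Call a graph an {\em expander} if $|N(A)|\ge2|A|$ for every set $A$ of at most $cn$ vertices. Here $N(A)$ is the set of vertices outside $A$ with a neighbor in $A$.

\begin{lemma}\label{expand}
W.h.p.\ $H$ is a connected expander.
\end{lemma}
\begin{proof}
The vertices of $U$ lie outside $T$ and have not yet drawn. Let each of them draw. If $H$ is not an expander, then there are $A,B\subseteq U$ with $1\le|A|=t\le cn$ and $|B|<2t$ such that all draws by vertices of $A$ lie in $Z=R\cap(A\cup B\cup V(P^*))$. By \eqref{used}, $|Z|\le4cn$. There are at most $n^{3t}$ choices for $A,B$, so by \eqref{draw} this has probability at most $\sum_{t\ge1}n^{3t}n^{-4t}=o(1)$.

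Every component of an expander has more than $cn\ge m$ vertices. So, by \eqref{join}, w.h.p.\ $H$ has only one component.
\end{proof}

\subsection{Analysis of Step 4}
P\'osa's lemma \cite{P} says that if one end of a longest path is fixed, then the set $A$ of other ends obtainable by rotations has $|N(A)|<2|A|$; see also \cite[Section 2.3]{K}. For expanders it takes the following form.

\begin{lemma}[P\'osa]\label{posa}
Let $P$ be a longest path in an expander and let $u$ be an end of $P$. Then for more than $cn$ vertices $v$ there is a path from $u$ to $v$ with vertex set $V(P)$.
\end{lemma}

We may regard $G_1[U]$ as containing $\lfloor\om n/2\rfloor$ independent random graphs on $U$, each with edge probability $n^{-2}$. Add these to $H$ one at a time. The graph remains a connected expander. Suppose that it has no Hamilton path yet, and let $P$ be a longest path. Apply Lemma \ref{posa} to $P$, and then again at each new end. This gives at least $(cn)^2/2$ pairs that are the ends of a path with vertex set $V(P)$. Adding any one of them as an edge creates a cycle on $V(P)$ and hence, by connectivity, a longer path. So the next random graph lengthens the longest path with probability at least $1-e^{-c^2/2}$, whatever happened before. At most $n$ such successes are needed and $\om\to\infty$. Thus w.h.p.\ the expander $H'=H\cup G_1[U]$ has a Hamilton path.

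Finally we expose the edges of $G_1$ from $x_1$ to $U$, and then those from $y_r$ to $U$. By Lemma \ref{posa}, more than $cn$ vertices are ends of Hamilton paths of $H'$. So $x_1$ is adjacent to one of them, $u$, with probability at least $1-(1-p_1)^{cn}=1-o(1)$. By the same lemma, more than $cn$ vertices are joined to $u$ by a Hamilton path of $H'$, and w.h.p.\ $y_r$ is adjacent to one of these, $v$. Follow $P^*$ from $x_1$ to $y_r$, move to $v$, follow the Hamilton path of $H'$ to $u$, and return to $x_1$. This is an $s$-ordered Hamilton cycle, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{upper}}
The complete graph has at most $(n-1)!/(s-1)!\le n^n/s!$ Hamilton cycles that are $s$-ordered. Since $\log s!\sim s\log n$, the expected number of them in $G_{n,p}$ is at most
\[
\frac{(np)^n}{s!}\le\exp\big\{n\log\log n+O(n)-(1+\e-o(1))n\log\log n\big\}=o(1).
\]
The theorem follows by Markov's inequality. \qed

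\section{Comments and open problems}
Near the Hamiltonicity threshold, Theorems \ref{main} and \ref{upper} determine the largest feasible $s$ up to a factor $1+o(1)$. It would be interesting to find the second order term, and to prove a hitting time version of Theorem \ref{main}.

Our draws are made after the order of $S$ has been fixed. One can also ask how large a fixed set $S$ can be if all of its orders are to be realized by Hamilton cycles of the same random graph.

\end{document}
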